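\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal A}
\newcommand\cX{\mathcal X}
\newcommand\cW{\mathcal W}
\newcommand\ML{\mathcal{ML}}
\DeclareMathOperator{\Rot}{Rot}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{center}
{\large Spectra of Dynnikov matrices of pseudo-Anosov braids which permute prongs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the characteristic polynomials of the Dynnikov matrices of an arbitrary pseudo-Anosov braid. Each is the product of a train track polynomial and one factor for every orbit of singularities. For all but two types of orbit we decide whether this factor must be a product of cyclotomic polynomials. This extends the isospectrality theorem of Yurtta\c s and settles her question about braids which permute prongs: the answer is yes on at most five strands, and no on six or more. The spectral radius of a Dynnikov matrix can exceed the dilatation.
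\end{abstract}

\section{Introduction and statement of results}

A braid $\beta\in B_n$, $n\ge3$, determines an isotopy class of homeomorphisms of the $n$-punctured disk $D_n$. If this class is neither periodic nor reducible, it has a pseudo-Anosov representative, with a dilatation $\lambda>1$ and a pair of invariant measured foliations \cite{FLP}. Two kinds of integer matrix record its dynamics. One is the transition matrix $T$ of an invariant train track \cite{BH}. The others are the \emph{Dynnikov matrices}, which give the piecewise linear action of $\beta$ near its unstable foliation in Dynnikov's coordinates \cite{D,HY}, and which are far cheaper to compute.

Yurtta\c s \cite[Theorems 1.5 and 1.8]{Y} proved that the two spectra agree, apart from eigenvalues $1$, provided that $\beta$ fixes the prongs of every singularity which is not an unpunctured $3$-prong or a punctured $1$-prong. If in addition every singularity has an odd number of prongs, she showed that the Dynnikov matrix is unique \cite[Theorem 1.9]{Y}. At the end of \cite[Section 2]{Y} she asked whether the spectra agree up to roots of unity when prongs are permuted, as they did in all her examples.

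Later work treats the generic case, passes to a power, or restricts the matrix. Ishibashi and Kano \cite{IK} showed that a generic pseudo-Anosov class on a punctured surface has a stable matrix in shear coordinates, with spectral radius $\lambda$. Kano \cite{K} obtained a stable matrix for some power of an arbitrary pseudo-Anosov class. Margalit, Strenner, Taylor and Yurtta\c s \cite{MSTY} compute $\lambda$ from the restriction of a linear piece to an invariant cone.

Here we find the whole spectrum, with no hypothesis on the prongs. Near the unstable foliation, the quotient of Dynnikov space by the train track directions is a product, with one factor for each singularity, and $\beta$ acts on it by a piecewise linear map of finite order. The linear pieces of such a map need not have finite order, and we work out when their eigenvalues are roots of unity.

\subsection{Dynnikov coordinates and ideal triangulations}

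Collapse $\partial D_n$ to a puncture, and give the resulting sphere $\Sigma$ with $n+1$ punctures a complete hyperbolic metric of finite area. We replace measured foliations by the space $\ML$ of compactly supported measured geodesic laminations, including $0$. A \emph{cusp} is a parabolic fixed point on the boundary of the universal cover. For $\mu\in\ML$ and cusps $P\ne Q$, let $d(P,Q)=d_\mu(P,Q)$ be the measure of the lifted leaves which separate $P$ from $Q$. It is continuous in $\mu$. If $P,Q,R,S$ are in cyclic order, then
\begin{equation}\label{cross}
d(P,R)+d(Q,S)-d(P,Q)-d(R,S)=2\mu\bigl\{\text{leaves separating }\{P,Q\}\text{ from }\{R,S\}\bigr\}.
\end{equation}
Leaves do not cross, so we get the tropical Ptolemy relation \cite{PP,FG}
\begin{equation}\label{ptolemy}
d(P,R)+d(Q,S)=\max\bigl(d(P,Q)+d(R,S),\ d(Q,R)+d(S,P)\bigr).
\end{equation}
Both identities survive if we add to $d$ a \emph{trivial} function $c_P+c_Q$, where $c$ is a real function on the set of punctures.

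Dynnikov's arcs $\alpha_1,\dots,\alpha_{2n-4},\beta_1,\dots,\beta_{n-1}$ (see \cite[Section 1.1]{Y}), together with arcs from the first and last punctures to the boundary, form an ideal triangulation $\Delta$ of $\Sigma$ with $3n-3$ edges. Let $E_\Delta$ be the quotient of $\R^\Delta$ by the trivial functions. It has dimension $2n-4$, and the Dynnikov coordinates
\[
a_i=\tfrac12\bigl(d(\alpha_{2i})-d(\alpha_{2i-1})\bigr),\qquad b_i=\tfrac12\bigl(d(\beta_i)-d(\beta_{i+1})\bigr)\qquad(1\le i\le n-2)
\]
are linear coordinates on it. They give a homeomorphism $\ML\to\R^{2n-4}$ \cite{D,HY}, so we identify $\ML$ with $E_\Delta$.

\subsection{Dynnikov matrices and a first example}

A \emph{piece} of a piecewise linear map is a linear map which agrees with it on a non-empty open set. Let $\beta$ be pseudo-Anosov, with unstable measured lamination $\Lambda$. A \emph{Dynnikov matrix} of $\beta$ is a linear map which agrees with $\beta:E_\Delta\to E_\Delta$ on an open set whose closure contains $\Lambda$.

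Let $\tau$ be a regular invariant train track \cite{BH,Y}; its complementary regions correspond to the singularities. Let $T'$ be its incidence matrix on all branches, and $T$ the block given by the main branches. The \emph{homology polynomial} $\chi_\beta$ of Birman, Brinkmann and Kawamuro \cite{BBK} is the characteristic polynomial of $T'$ on the space $\cW(\tau)$ of real weights satisfying the switch conditions. We write $D\sim T$ if two matrices have the same eigenvalues, with multiplicity, once zeros and roots of unity are discarded. By \cite{BBK}, $T\sim T'|_{\cW(\tau)}$.

\begin{example}\label{ex}
Let $\gamma=\sigma_1^2\sigma_2\sigma_3\sigma_4\sigma_5^{-1}\in B_6$, read from left to right. Deleting the first strand leaves $\sigma_1\sigma_2\sigma_3\sigma_4^{-1}$, which is pseudo-Anosov \cite{HK}. So $\gamma$ is not periodic, and a reducing curve would have to cut off the first puncture together with another fixed puncture, necessarily the boundary. The linking number of the first strand with the others would then be divisible by $5$, whereas it is $1$. Hence $\gamma$ is pseudo-Anosov.

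Let $\theta\approx2.154$ be the largest root of $x^5-2x^4-2x+1=(x+1)(x^4-3x^3+3x^2-3x+1)$, and put
\[
\Lambda=(a;b)=(0,\,-1,\,-1-\theta,\,\theta^{-1}-\theta^3;\ -1,\,-\theta,\,-\theta^2,\,-\theta^{-1}-1-\theta-\theta^2).
\]
The linear map $w=(a_1,\ a_2-b_1,\ a_3-b_1-b_2)$ vanishes at $\Lambda$. Write $A=b_1+b_2+b_3-|a_1|$ and $B=|a_1|-a_1-b_1$. Along the orbit of a point near $\Lambda$, the update rules \cite[Theorem 1.1]{Y} read as follows. First $\sigma_1^2$ replaces $(a_1,b_1)$ by $(b_1-|a_1|,B)$. Next $\sigma_i$ ($i=2,3,4$) replaces the current $(a_{i-1},b_{i-1},a_i,b_i)$ by
\[
(b_{i-1}+M,\ a_i+b_i-M,\ a_{i-1}+a_i+b_i-M,\ b_{i-1}+M-a_i),\qquad M=\max(a_{i-1},a_i).
\]
Last, $\sigma_5^{-1}$ replaces the current $(a_4,b_4)$ by $(a_4-b_4,a_4)$. So at points near $\Lambda$ with $w_2,w_3\ge-|w_1|$,
\[
\gamma(a;b)=(a_2+B,\ a_3+B,\ A+B,\ 2a_4+b_4-A-B;\ \ b_2,\ b_3,\ a_4+b_4-A,\ a_4+b_4).
\]
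This gives $\gamma\Lambda=\theta\Lambda$, so $\Lambda$ is the unstable lamination. It also gives
\[
w\mapsto(w_2+|w_1|-w_1,\ w_3+|w_1|-w_1,\ -w_1).
\]
The direction $(-1,0,0)$ goes to $(2,2,1)$, and both satisfy $w_2,w_3>-|w_1|$. Hence $\gamma^2$ has a Dynnikov matrix $D$ which acts on $w$ by $w\mapsto(w_3-2w_1,\,-w_1,\,2w_1-w_2)$. This map has characteristic polynomial $(x-1)(x^2+3x+1)$, so $-(3+\sqrt5)/2$ is an eigenvalue of $D$.

The Dynnikov matrix of $\gamma$ given by our formula for $w_1>0$ has characteristic polynomial $(x^3+1)(x^5-2x^4-2x+1)$, whose only roots off the unit circle are $\theta^{\pm1}$. By Theorem~\ref{factor} below, $\chi_\gamma$ divides it. So the only roots of $\chi_{\gamma^2}$ off the unit circle are $\theta^{\pm2}$, and $D\not\sim T$ for the braid $\gamma^2$.
\end{example}

\subsection{Main results}

Every puncture of $\Sigma$ counts as a singularity. Let $s$ be a singularity with $k$ prongs. In Section~\ref{local} we show that $\Delta$ induces a triangulation $\Delta_s$ of a $k$-gon, which is punctured if $s$ is. It defines a vector space $E_{\Delta_s}$, of dimension $k-3$ in the unpunctured case and $k-1$ in the punctured case. The way in which $\beta$ matches prongs gives a piecewise linear map $\beta_s:E_{\Delta_s}\to E_{\Delta_{\beta(s)}}$, computed from \eqref{ptolemy} inside the polygon. A \emph{return matrix} of an orbit $O=\{s,\beta(s),\dots,\beta^{p-1}(s)\}$ of period $p$ is a product $M_{p-1}\cdots M_0$, where $M_j$ is any piece of $\beta_{\beta^j(s)}$.

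\begin{thm}\label{factor}
Let $\beta\in B_n$ be pseudo-Anosov. The characteristic polynomials of its Dynnikov matrices are exactly the polynomials
\[
\chi_\beta(x)\prod_O\det\bigl(x^{|O|}I-M_O\bigr),
\]
where $O$ runs over the orbits of singularities and each $M_O$ is an arbitrary return matrix of $O$.

If $\beta$ carries $\Delta_s$ to $\Delta_{\beta(s)}$ for every $s$, then $\beta$ has only one Dynnikov matrix.
\end{thm}

A triangle and a punctured monogon each have a single triangulation. So the last statement applies under the fixed-prong hypothesis of \cite{Y}, and removes the parity condition from \cite[Theorem 1.9]{Y}.

\begin{mydef}
Let $s$ have $k$ prongs and period $p$, and let $\beta^p$ rotate its prongs by $r$ steps, where $|r|\le k/2$. We call $s$ \emph{tame} if one of the following holds:
\begin{itemize}
\item[(T1)] $s$ is unpunctured with $k\le4$, or punctured with $k\le2$;
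\item[(T2)] $p=1$ and $|r|\le1$;
\item[(T3)] $s$ is unpunctured and $(k,p,|r|)$ is one of
\[(5,1,2),\ (5,2,1),\ (5,2,2),\ (5,3,2),\ (6,1,2),\ (6,1,3),\ (7,1,3).\]
\end{itemize}
We call $s$ \emph{borderline} if $p=2$, $|r|=1$, and $s$ is an unpunctured $6$-prong or a punctured $3$-prong. All other singularities are \emph{wild}.
\end{mydef}

\begin{thm}\label{main}
Let $\beta\in B_n$ be pseudo-Anosov.
\begin{itemize}
\item[(i)] If every singularity is tame, then $D\sim T$ for every Dynnikov matrix $D$ of every conjugate of $\beta$.
\item[(ii)] If some singularity is wild, then some conjugate of $\beta$ has a Dynnikov matrix $D\not\sim T$. If the wild singularity is a fixed puncture, $D$ can be chosen to have a real eigenvalue less than $-2$.
\end{itemize}
\end{thm}

The two borderline types are not decided here. When they are absent, Theorem~\ref{main} is a necessary and sufficient condition. They play no part in the next result, which answers the question in \cite{Y} for every $n$.

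\begin{thm}\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] We have $D\sim T$ for all Dynnikov matrices of all pseudo-Anosov braids in $B_n$ if and only if $n\le5$.
\item[(ii)] For every $\varepsilon>0$ there is a pseudo-Anosov braid with dilatation less than $1+\varepsilon$ which has a Dynnikov matrix of spectral radius greater than $2$.
\end{itemize}
\end{thm}

\section{Proof of Theorems \ref{factor}, \ref{main} and \ref{sharp}}

\subsection{Train track coordinates and polygon coordinates}\label{prelim}

Let $u$ be the number of unpunctured singularities. We use the following standard facts; see \cite{PH} and \cite[Sections 2.1 and 2.2]{Y}.
\begin{itemize}
\item[(F1)] A $k$-pronged singularity corresponds to a complementary region of $\Lambda$, which is an ideal $k$-gon, punctured if the singularity is. The ideal vertices are the ends of the prongs.
\item[(F2)] The switch conditions of $\tau$ are independent, so $\dim\cW(\tau)=n+u-1$ by Euler's formula.
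\item[(F3)] The map $\phi_\tau$ from non-negative weights on $\tau$ to $\ML=E_\Delta$ is a homeomorphism onto its image and conjugates $T'$ to $\beta$. We have $\Lambda=\phi_\tau(v^u)$ with $v^u$ strictly positive, and $\phi_\tau$ agrees near $v^u$ with an injective linear map $L$.
\item[(F4)] Every geodesic lamination close enough to the support of $\Lambda$ in the Hausdorff metric is carried by $\tau$.
\end{itemize}

The vertex set of a $k$-gon is $V=\Z/k$. For a punctured $k$-gon we use $V=\Z\cup\{\infty\}$ with its cyclic order; all objects are then required to be invariant under $i\mapsto i+k$, and are counted modulo this translation. A \emph{triangulation} $\Gamma$ is a maximal family of non-crossing chords. The chords $(i,i+1)$ are \emph{sides}, the others are \emph{diagonals}, and the diagonals $(i,\infty)$ are \emph{radii}.

Let $\cA$ be the set of real functions $d$ on chords which satisfy \eqref{ptolemy}. Restriction to $\Gamma$ is a bijection $\cA\to\R^\Gamma$ \cite{FG}; for a punctured polygon this follows by exhausting $\Gamma$ with finite polygons. Any two triangulations are related by flips \cite{Ha}, and a flip changes the coordinates by \eqref{ptolemy}. Let $\cX$ and $E_\Gamma$ be the quotients of $\cA$ and $\R^\Gamma$ by the trivial functions $c_i+c_j$. Thus each $\Gamma$ identifies $\cX$ with a vector space $E_\Gamma$, of dimension $k-3$, or $k-1$ in the punctured case. The pieces of all changes of coordinates are isomorphisms of the integer lattices.

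The \emph{height} of the corner at $a$ of a triangle $abc$ is $d(b,c)-d(a,b)-d(a,c)$. If $b_0,\dots,b_j$ are consecutive neighbours of $a$ in $\Gamma$, and $h_1,\dots,h_j$ are the heights of the corners between them, then induction with \eqref{ptolemy} gives
\begin{equation}\label{fan}
d(b_0,b_j)=d(a,b_0)+d(a,b_j)+\max(h_1,\dots,h_j).
\end{equation}

\subsection{Polygon coordinates and Dynnikov coordinates}\label{local}

The idea that laminations near $\Lambda$ are described by weighted diagonals of its complementary regions is due to Thurston \cite{Th}, and appears in \cite{Y} in the form of diagonal extensions. What we need in addition is that these weights are recorded by \emph{linear} functions on $E_\Delta$.

In this subsection $d$ is $d_\mu$ plus an arbitrary trivial function, and ``linear'' means linear in $(d(e))_{e\in\Delta}$. Each identity is asserted for $\mu$ near $\Lambda$, and only finitely many are needed at a time. By homogeneity they also hold near $\lambda\Lambda$.

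For each singularity $s$ choose a lift $\tilde s$ of its complementary region. The sides of $\tilde s$ cut off open intervals $J_i$ of the circle at infinity, indexed in order by $\Z/k$ or by $\Z$. In the punctured case let $J_\infty$ consist of the cusp of $\tilde s$. We call the sets $J_i$, $i\in V$, the \emph{sectors} of $\tilde s$. No leaf ends at a cusp, so each cusp $P$ lies in a unique sector $J_{v(P)}$. Let $\Delta_s$ be the set of chords $(v(P),v(Q))$, where $PQ$ is an edge of the lifted triangulation $\tilde\Delta$ and $v(P)\ne v(Q)$.

Then $\Delta_s$ is a triangulation. Its chords do not cross, because sectors are intervals. For maximality, note that any finite set of cusps lies among the vertices of a finite polygon made of triangles of $\tilde\Delta$. The map $v$ contracts some sides of this polygon, and contracting a side of a triangulated polygon leaves a triangulated polygon or a segment. So every chord not in $\Delta_s$ crosses one which is.

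Choose a cusp $P_i\in J_i$ for each $i\in V$, equivariantly in the punctured case. Let $\pi_s(\mu)\in\cX=E_{\Delta_s}$ be the class of the function $(i,j)\mapsto d(P_i,P_j)$, and put $\pi=(\pi_s)_s$.

\begin{lem}\label{linear}
Near $\Lambda$, the map $\pi$ does not depend on the choice of the $P_i$, and agrees with a linear map $\Pi:E_\Delta\to\bigoplus_sE_{\Delta_s}$. Moreover $\Pi(\Lambda)=0$.
\end{lem}

\begin{proof}
Take distinct cusps $P,P'\in J_i$ and $Q,R\notin J_i$. A side of $\tilde s$ separates $\{P,P'\}$ from $\{Q,R\}$. This is an open condition on leaves, so the leaves which satisfy it have positive measure for $\Lambda$, and hence for nearby $\mu$. By \eqref{cross} and \eqref{ptolemy},
\[d(P,Q)+d(P',R)=d(P,R)+d(P',Q).\]
Therefore $\delta(P)=d(P,Q)-d(P_{v(P)},Q)$ does not depend on $Q\notin J_{v(P)}$, and
\begin{equation}\label{delta}
d(P,Q)=d(P_{v(P)},P_{v(Q)})+\delta(P)+\delta(Q)\qquad\text{if }v(P)\ne v(Q).
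\end{equation}
So another choice of the $P_i$ only adds a trivial function.

For $i\ne\infty$, the edges of $\tilde\Delta$ with exactly one end in $J_i$ are those which cross the $i$th side of $\tilde s$. They form a sequence in which consecutive edges belong to a common triangle. Two consecutive edges either have the same end in $J_i$, or have the form $PQ$, $P'Q$ with $P,P'\in J_i$. In the second case $\delta(P)-\delta(P')=d(P,Q)-d(P',Q)$ is linear. Choose $P_i$ to be an end of one of these edges. Then $\delta(P)$ is linear for all their ends $P\in J_i$, and of course $\delta(P_\infty)=0$. By \eqref{delta}, $d(P_i,P_j)$ is linear for every chord $(i,j)$ of $\Delta_s$. Trivial functions are sent to trivial functions, so this linear map descends to $E_\Delta$.

Finally, $d_\Lambda(P_i,P_j)=c_i+c_j$, where $c_i$ is the measure of the leaves separating $P_i$ from $\tilde s$.
\end{proof}

\begin{lem}\label{kernel}
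The map $\Pi$ is surjective, and its kernel is $W=L(\cW(\tau))$.
\end{lem}

\begin{proof}
Let $\nu_j\in\ker\Pi$ tend to $\Lambda$. After passing to a subsequence, their supports converge to a compact lamination containing the support of $\Lambda$. Any extra leaf lifts to a diagonal of some $\tilde s$, and so separates two of the cusps $P_i$ from two others. Then $\nu_j$ has such a leaf for large $j$, and the corresponding expression \eqref{cross} is positive. This contradicts $\pi_s(\nu_j)=0$. Hence there is no extra leaf, and by (F4) $\tau$ carries $\nu_j$ for large $j$. Thus $\tau$ carries a neighbourhood of $\Lambda$ in $\ker\Pi$, and $\ker\Pi\subseteq W$ by (F3).

If $s$ has $k_s$ prongs, the index formula $\sum_s(k_s-2)=-4$ gives
\begin{equation}\label{dim}
\sum_s\dim E_{\Delta_s}=n-3-u.
\end{equation}
So $\dim\ker\Pi\ge n+u-1=\dim W$, and both statements follow.
\end{proof}

Call four distinct cusps \emph{balanced} if no lifted leaf of $\Lambda$ separates two of them from the other two. Balanced cusps lie in four different sectors of one lifted complementary region. Indeed, every leaf which meets their ideal quadrilateral cuts off a corner, and at each corner which is cut off there is an innermost such leaf. What remains after removing the corners lies in one complementary region and meets all four sides. A geodesic with both ends in one sector misses that region. So adjacent vertices lie in different sectors, and since sectors are intervals, all four do.

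\begin{lem}\label{arcs}
Let $P\ne Q$ be cusps. Near $\Lambda$, the function $d(P,Q)$ is the sum of a linear function and a function of $\pi$. If $P,Q,R,S$ are not balanced for any edge $RS$ of $\tilde\Delta$ crossing $PQ$, then $d(P,Q)$ is linear.
\end{lem}

\begin{proof}
We use induction on the number of edges crossed by $PQ$. If there are none, $PQ$ is an edge. Otherwise let $PRS$ be the first triangle that it enters. Both $RQ$ and $SQ$ cross fewer edges, and
\[
d(P,Q)=\max(X,Y)-d(R,S),\qquad X=d(P,R)+d(S,Q),\quad Y=d(P,S)+d(R,Q).
\]
If the four cusps are balanced, then $X-Y$ is a function of $\pi$ by \eqref{delta}, and we write $\max(X,Y)=Y+\max(X-Y,0)$. If they are not, we may assume that a leaf $\ell$ separates $\{P,S\}$ from $\{R,Q\}$. Then the maximum is $X$ near $\Lambda$, by \eqref{cross}. This proves the first statement.

For the second, only the unbalanced case occurs, and it is enough to show that $SQ$ inherits the hypothesis. Let $R'S'$ be an edge crossing $SQ$. The cyclic order is $P,R,R',Q,S',S$, where possibly $R'=R$. So $R'S'$ crosses $PQ$, and some leaf $\ell'$ splits $\{P,R',Q,S'\}$ into two pairs. If $S$ and $P$ are on the same side of $\ell'$, then $S,R',Q,S'$ are not balanced, as required. Otherwise $\ell'$ separates $\{P,R,R'\}$ from $\{Q,S',S\}$. It then crosses $\ell$, which is impossible.
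\end{proof}

A lift of $\beta$ taking $\tilde s$ to the chosen lift for $\beta(s)$ matches their sectors. This identifies the two polygons and their spaces $\cX$. The map $\beta_s:E_{\Delta_s}\to E_{\Delta_{\beta(s)}}$ is defined to be this identification.

\begin{proof}[Proof of Theorem~\ref{factor}]
The lift of $\beta$ takes the cusps $P_i$ to an admissible choice of cusps for $\beta(s)$. So Lemma~\ref{linear} gives
\[\Pi\circ\beta=\bar\beta\circ\Pi\quad\text{near }\Lambda,\]
where $\bar\beta$ permutes the summands by the maps $\beta_s$. The coordinates of $\beta\mu$ are the numbers $d_\mu(\beta^{-1}e)$, $e\in\Delta$. By Lemma~\ref{arcs}, we have $\beta\mu=F\mu+\Theta(\Pi\mu)$ near $\Lambda$, for a linear map $F$ and some function $\Theta$. Thus every Dynnikov matrix $D$ agrees with $F$ on $W=\ker\Pi$. By (F3), $F|_W=LT'L^{-1}$, which has characteristic polynomial $\chi_\beta$.

Since $\Pi$ is surjective, $D$ induces a piece of $\bar\beta$ on $E_\Delta/W$. Conversely, each piece of $\bar\beta$ is valid on an open cone, whose preimage under $\Pi$ has $\Lambda$ in its closure. As $\beta$ has finitely many pieces, one of them is valid on an open subset of this preimage with $\Lambda$ in its closure. So every piece of $\bar\beta$ is induced by a Dynnikov matrix. A piece of $\bar\beta$ is an independent choice of a piece of each $\beta_s$. Over an orbit $O$ it is block cyclic, with characteristic polynomial $\det(x^{|O|}I-M_O)$. This proves the formula.

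Now suppose that $\beta$ carries each $\Delta_s$ to $\Delta_{\beta(s)}$. Then $\beta^{-1}\Delta$ and $\Delta$ induce the same triangulation of each polygon. If lifted edges of $\beta^{-1}\Delta$ and $\Delta$ crossed and had balanced ends, they would give crossing chords of some $\Delta_s$. So, by Lemma~\ref{arcs}, $\beta$ is linear near $\Lambda$.
\end{proof}

The next lemma shows how far the $\Delta_s$ can be changed by conjugating $\beta$.

\begin{lem}\label{realise}
For each $s$, let $\Gamma_s$ be a triangulation of its polygon, with exactly one radius if $s$ is punctured. Then there is a mapping class $g$ of $D_n$ with $(g\Delta)_s=\Gamma_s$ for all $s$. Hence the return matrices of $g^{-1}\circ\beta\circ g$ are those computed from the $\Gamma_s$.
\end{lem}

\begin{proof}
Let $\Lambda^-$ be the stable lamination. Stable and unstable prongs alternate, so the lifted region $\tilde s^-$ of $\Lambda^-$ which corresponds to $\tilde s$ has one ideal vertex $\xi_i$ in each $J_i$, $i\ne\infty$. Draw the geodesic $\xi_i\xi_j$ for each diagonal $(i,j)$ of $\Gamma_s$ which is not a radius. Counting how many of these geodesics separate two given sectors of $\tilde s^-$ defines an element $d_s$ of the space $\cA$ of $\tilde s^-$. For each such diagonal, also choose cusps $P,P'\in J_i$ and $Q,Q'\in J_j$ with $P,\xi_i,P',Q,\xi_j,Q'$ in cyclic order. They lie in four different sectors of $\tilde s^-$.

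Apply Lemmas~\ref{linear} and~\ref{kernel} to $\beta^{-1}$. For small $\varepsilon>0$ they give $\nu$ near $\Lambda^-$ whose polygon coordinates are the classes of the $\varepsilon d_s$. By \eqref{cross} and \eqref{delta}, the leaves of $\nu$ separating $\{P',Q\}$ from $\{Q',P\}$ have positive measure. These leaves run from $J_i$ to $J_j$. We have imposed finitely many open conditions, so we may replace $\nu$ by a weighted multicurve.

Let $t$ be the product of the Dehn twists about its components. Every component crosses an edge of $\Delta$, so each of its lifts is a limit of lifted edges of $t^N\Delta$ as $N\to\infty$. For large $N$, therefore, $(t^N\Delta)_s$ contains every diagonal of $\Gamma_s$ other than the radius. These determine $\Gamma_s$.
\end{proof}

\subsection{The spectrum of a return matrix}

Let $\Rot_r$ be the map $(\Rot_rd)(i,j)=d(i+r,j+r)$, on $\R^\Gamma$ or on $E_\Gamma$. The pieces of $\Rot_{-r}$ are the inverses of those of $\Rot_r$, so the sign convention for $r$ will not matter. The return matrices of a fixed singularity are the pieces of $\Rot_r$ on $E_\Gamma$, with $\Gamma=\Delta_s$.

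\subsection*{Case 1: tame singularities}

A piece of $\Rot_r$ on $E_\Gamma$ is a quotient of a piece on $\R^\Gamma$, and the latter permutes the side coordinates. To show that all eigenvalues are roots of unity, it is therefore enough to consider the restriction $M$ of the latter piece to the subspace on which the side coordinates vanish.

Rotation by one step is the Donaldson--Thomas transformation of the polygon in the sense of \cite{GS}. Its eigenvalues at a fixed point are computed, in the non-tropical setting, in \cite{SL}. We need all tropical pieces for all triangulations. The end of the following proof imitates the classical argument for Coxeter transformations of non-negative quadratic forms.

\begin{lem}\label{onestep}
For every triangulation $\Gamma$ of a polygon, punctured or not, the eigenvalues of every piece of $\Rot_1$ on $E_\Gamma$ are roots of unity.
\end{lem}

\begin{proof}
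Order the chords of $\Gamma$ at a vertex $a$ by the cyclic order of their other ends, starting just after $a$. For a diagonal $e=ab$, let $h_a(e)$ and $h_a^+(e)$ be the heights of the corners at $a$ just before and just after $e$. Then $h_a(e)+h_b^+(e)=h_b(e)+h_a^+(e)=-2d(e)$, so we can define the shear
\[
s_e=h_a(e)-h_a^+(e)=h_b(e)-h_b^+(e)=h_a(e)+h_b(e)+2d(e).
\]
Let $H_a(e)$ be the greatest height of a corner at $a$ before $e$, and let $u_a(e)=H_a(e)-h_a(e)\ge0$. By periodicity, $H_\infty$ is the greatest of all heights at $\infty$. The first diagonal at a finite vertex $a$ has $u_a=0$, and if $e'$ follows $e$ at $a$, then
\begin{equation}\label{rec}
u_a(e')=\max(0,\,u_a(e)+s_e).
\end{equation}

Put $d'=\Rot_1d$, except that we add $H_\infty$ to the coordinate of each radius. This adds a trivial function, so it does not change the map on $E_\Gamma$. By \eqref{fan}, $d(a+1,b)=d(a,a+1)+d(e)+H_a(e)$ for finite $a$. If $e$ is not a radius, \eqref{ptolemy} for $a,a+1,b,b+1$ now gives
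\begin{equation}\label{step}
d(e)+d'(e)=d(a,a+1)+d(b,b+1)+\max\bigl(0,\,s_e+u_a(e)+u_b(e)\bigr).
\end{equation}
If $b=\infty$, the same formula holds without the term $d(b,b+1)$. This follows directly from the expression for $d(a+1,\infty)$, because $s_e+u_\infty(e)=H_\infty-h_\infty^+(e)\ge0$.

Fix a piece, and shrink its open set until each of the functions $u_a(e)+s_e$ and $s_e+u_a(e)+u_b(e)$ is positive, negative or zero throughout. At each vertex, cut the sequence of ends of diagonals after every end with $u_a(e)+s_e\le0$, and call the resulting parts \emph{runs}. The cyclic sequence at $\infty$ is cut at least once, at a highest corner. By \eqref{rec}, $u_a(e)$ is the sum of the shears of the earlier ends in its run.

Call $e$ \emph{live} if $s_e+u_a(e)+u_b(e)\ge0$. Both ends of a diagonal which is not live are last in their runs. The maximum in \eqref{step} is $(Cs)_e$ for an integer matrix $C$: its row $e$ is zero if $e$ is not live, and otherwise adds to $s_e$ the shears of the earlier ends in the runs of the two ends of $e$. Since each diagonal has two ends, every real vector $y$ satisfies
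\[
y^TCy=\frac12\sum_{\text{runs}}\Bigl(\ \sum_{\text{ends of live $e$ in the run}}y_e\Bigr)^2 .
\]
So $C+C^T$ is positive semidefinite.

On the subspace where the sides vanish we have $s=\Omega d$, and so $M=-I+C\Omega$ by \eqref{step}. Here $\Omega$ is, up to sign, the skew-symmetric matrix of the familiar form \cite{PP,FG}
\[\omega=\sum(e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_1),\]
summed over triangles with edge coordinates $e_1,e_2,e_3$ in cyclic order. A flip $e+e'=\max(X,Y)$ changes $\omega$ by $\pm(X-e-e')\wedge(Y-e-e')$, which vanishes on both pieces. Also trivial functions have zero shears. Hence $M^T\Omega M=\Omega$.

Suppose that $Mv=xv$ for a complex vector $v$ and $|x|\ne1$. Then $\bar v^T\Omega v=|x|^2\,\bar v^T\Omega v$, so $\bar v^T\Omega v=0$. Put $y=\Omega v$. Then $Cy=(1+x)v$, so $\bar y^TCy=0$, and semidefiniteness gives $C^Ty=-Cy$. Therefore
\[
M^Ty=-y-\Omega C^Ty=-y+(1+x)y=xy,\qquad y=M^T\Omega Mv=xM^Ty=x^2y.
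\]
So $y=0$, and then $v=0$. Thus all eigenvalues of the integer matrix $M$ have modulus $1$. By Kronecker's theorem they are roots of unity.
\end{proof}

\begin{lem}\label{small}
The conclusion of Lemma~\ref{onestep} also holds for $\Rot_r$ on an unpunctured $k$-gon when $(k,r)$ is $(6,2)$, $(6,3)$ or $(7,3)$.
\end{lem}

\begin{proof}
A reflection exchanges $r$ and $-r$, so we need one triangulation from each dihedral class. The hexagon has three classes and the heptagon four. The triangulation $\{02,24,40\}$ of the hexagon is invariant under rotation by $2$, and $\{02,03,35\}$ under rotation by $3$; in these cases $M$ is a permutation matrix. The table gives $M$ in the other cases. The coordinates of the listed diagonals are $a,b,c,e$ in order, and braces stand for any one of the enclosed terms. Each entry comes from \eqref{ptolemy}, or in the fourth row from \eqref{fan}, by choosing a term of the maximum and setting the sides to zero.
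\[
\begin{array}{c|l|l}
k,r&\text{diagonals}&M\\ \hline
6,2&02,03,04&a'=\{a,c\}-b,\ \ b'=\{a,a'\}-c,\ \ c'=a\\
6,2&02,03,35&b'=\{0,a+c\}-b,\ \ a'=\{0,b'\}-c,\ \ c'=\{0,b'\}-a\\
6,3&02,03,04&a'=\{0,b\}-c,\ \ b'=b,\ \ c'=\{0,b\}-a\\
6,3&02,24,40&a'=\{a,b,c\}-b-c,\ \text{ and cyclically}\\
7,3&02,03,04,05&a'=\{b,e\}-c,\ \ b'=\{b,a'\}-e,\ \ c'=b,\ \ e'=\{0,b\}-a\\
7,3&02,03,04,46&b'=\{0,b+e\}-c,\ \ a'=\{0,b'\}-e,\ \ c'=b,\ \ e'=a\\
7,3&02,03,36,46&a'=\{0,c\}-e,\ \ b'=c,\ \ c'=\{0,a+c\}-b,\ \ e'=a\\
7,3&02,24,04,46&b'=\{0,c\}-e,\ \ c'=\{a,c\}-b,\ \ a'=\{b',c'\}-c,\ \ e'=a
\end{array}
\]
In the first two rows the characteristic polynomial is $(x-1)(x^2+jx+1)$ with $j\in\{0,1,2\}$, and in the third it is $(x+1)(x-1)^2$. In the last four it is $(x^2+1)^2$ or $x^4-x^3+jx^2-x+1$ with $j\in\{0,1,2\}$. All of these are products of cyclotomic polynomials.

In the fourth row $(1,1,1)$ has eigenvalue $-1$. Modulo this vector $M=I+N$, where $N$ is induced by a self-map of a three-element set. The eigenvalues of $N$ are among $0,\pm1,e^{\pm2\pi i/3}$. Since $\det M=\pm1$, they are either $0,0$ or $e^{\pm2\pi i/3}$. In both cases those of $I+N$ are roots of unity.
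\end{proof}

For pentagons, and again in Case 2, we need the pieces for a fan. For $y\in\R^j$ put $Y_i=\max(y_1,\dots,y_i)$ and
\[
\Phi(y)=(Y_1+Y_2-y_2,\ \dots,\ Y_{j-1}+Y_j-y_j,\ Y_j).
\]
Start a new block at each entry of $y$ which exceeds all earlier ones. This shows that the pieces of $\Phi$ are all the block diagonal matrices with blocks of the form
\[
K_\ell(y_1,\dots,y_\ell)=(2y_1-y_2,\ \dots,\ 2y_1-y_\ell,\ y_1),\qquad\ell\ge1.
\]
Let $S_i$ act by $K_2$ on the coordinates $i,i+1$ and fix the others. Reversing the order of these two coordinates turns $S_i$ into $S_i^{-1}$.

The \emph{fan} of an unpunctured $k$-gon has diagonals $(0,j)$. Put $m=k-2$. The heights $h_1,\dots,h_m$ of the corners at $0$ identify $E_\Gamma$ with $\R^m/\R(1,\dots,1)$. If we normalise $d(0,i)=0$, then $d(i,j)=\max(h_i,\dots,h_{j-1})$ by \eqref{fan}. So for $1\le r\le k-1$ the heights at the vertex $r$ are the entries of $-\Phi(h_r,\dots,h_m)$, followed by those of $-\Phi(h_{r-1},\dots,h_1)$ in reverse order. Let $Z$ be the cyclic shift $(Zh)_i=h_{i+1}$. The pieces of $\Rot_r$ are therefore
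\begin{equation}\label{pieces}
-Z^qG,\qquad q=r-1,
\end{equation}
where $G$ consists of arbitrary blocks $K_\ell$ on the coordinates $q+1,\dots,m$, and arbitrary reversed blocks on the coordinates $1,\dots,q$.

\begin{lem}\label{pentagon}
For the $5$-pronged singularities in \textup{(T3)}, the eigenvalues of every return matrix are roots of unity.
\end{lem}

\begin{proof}
Every triangulation of a pentagon is a fan. So a return matrix is a product of $p$ pieces of rotations of the fan, by amounts with sum $r$ modulo $5$. Up to sign, the pieces of $\Rot_2$ are $X=Z$ and $Y=ZS_2$. They lie in $SL_2(\Z)$, and $X,Y,XY$ have traces $-1,0,-2$. Every rotation is $\Rot_2^j$ with $|j|\le2$. Hence a return matrix is, up to sign, a product of $p$ words of length at most $2$, each in $X,Y$ or in $X^{-1},Y^{-1}$. Its exponent sum $J$ satisfies $2J\equiv r\pmod5$. We must show that it is not hyperbolic.

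In $PSL_2(\Z)$ we have $X^3=Y^2=1$, and $YX^{\pm1}$ is parabolic. So a hyperbolic word reduces cyclically to a product of factors $YX$ and $YX^{-1}$ in which both occur. It follows that, up to inversion and cyclic permutation, a hyperbolic word of length at most $5$ is $Y^{\pm1}XY^{\pm1}X^{-1}$ or $Y^{\pm1}XY^{\pm1}X^2$. It also follows that no positive word of length $6$ is hyperbolic.

If $p\le2$, a hyperbolic product must consist of one positive and one negative word of length $2$, so $r=0$. If $p=3$ and $|r|=2$, we may assume that $J\in\{1,4,6\}$. For $J=4$ or $6$ the product is a positive word of length $J$, so it is not hyperbolic. For $J=1$ a hyperbolic product would have length $5$, and would be $Y^{-1}XY^{-1}X^2$ up to cyclic permutation. But its three factors would have exponent sums $2,-2,1$, which makes the two negative letters adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
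Tameness is invariant under conjugation. By Theorem~\ref{factor}, it is enough to show that the eigenvalues of all return matrices are roots of unity. In case (T1) they are unimodular integer matrices of size at most $1$. Case (T2) is trivial for $r=0$ and is Lemma~\ref{onestep} otherwise. Case (T3) is covered by Lemmas~\ref{small} and~\ref{pentagon}.
\end{proof}

\subsection*{Case 2: wild singularities}

Call a matrix \emph{bad} if it has an eigenvalue which is not a root of unity.

\begin{lem}\label{quadri}
Let $m\ge5$, $0<b<m/2$ and $\gcd(b,m)=1$. Then $f=x^m-1\pm2(x^{m-b}-x^b)$ has a root which is not a root of unity.
\end{lem}

\begin{proof}
Let $\zeta$ be a root of unity with $f(\zeta)=0$. Then $(\zeta^m-1)/2$ is an algebraic integer whose conjugates have modulus at most $1$. Its norm is an integer, so $\zeta^m=\pm1$. If $\zeta^m=1$, then $\zeta^{2b}=1$, and so $\zeta=\pm1$. If $\zeta^m=-1$, then $\zeta^b+\zeta^{-b}=\pm1$. In this case $\zeta^{6b}=\zeta^{6m}=1$, so $\zeta^6=1$, and $\zeta^{3m}=-1$ shows that $m$ is odd.

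Suppose that all roots of $f$ are roots of unity, and note that $f\equiv x^m-1\pmod2$. If $m$ is odd, this reduction is square-free and its only possible irreducible factors are $x+1$ and $x^2+x+1$, so $m\le3$. If $m$ is even, then $f=(x-1)^i(x+1)^j$, so $m$ is a power of $2$. Descartes' rule of signs gives $i,j\le3$, so $m\le4$.
\end{proof}

\begin{lem}\label{wildu}
Let $k\ge7$ and $2\le r\le k-2$, with $(k,r)\ne(7,3),(7,4)$. Then $\Rot_r$ has a bad piece on the fan of an unpunctured $k$-gon.
\end{lem}

\begin{proof}
In \eqref{pieces} we have $m\ge5$ and $1\le q\le m-1$. Changing the sign of $r$ replaces $q$ by $m-q$. We may work in $\R^m$, since $Z^qG$ fixes $(1,\dots,1)$. With indices modulo $m$ we have $Z^qS_i=S_{i-q}Z^q$.

Suppose that a matrix $N$ is the identity outside one block of coordinates. For $i$ in the block, let $i^*=i+t_iq$ be its first return to the block under addition of $q$. Then $x\ne0$ is an eigenvalue of $Z^qN$ whenever the system
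\begin{equation}\label{return}
x^{t_i}h_i=(Nh)_{i^*}\qquad(i\text{ in the block})
\end{equation}
has a non-zero solution. Put $g=\gcd(m,q)$.

First let $g\ge2$, and assume $q\le m/2$. Then $q+3\le m$, so we can take $G=S_1^{-1}S_{q+2}$. The matrix $Z^qG=S_2Z^qS_1^{-1}$ is conjugate to $Z^qN$, where
\[
N=S_1^{-1}S_2:\ (h_1,h_2,h_3)\mapsto(2h_2-h_3,\ 4h_2-2h_3-h_1,\ h_2).
\]
This block has characteristic polynomial $(x-1)(x^2-3x+1)$. If $g\ge3$, then \eqref{return} says that $x^{m/g}$ is an eigenvalue of the block, and we are done. If $g=2$, put $l=m/2$. Then $1^*=3$, $2^*=2$ and $3^*=1$, with return times $t,\,l,\,l-t$, where $0<t<l$ and $\gcd(t,l)=1$. The determinant of \eqref{return} is
\[(x^{l+t}+1)(x^{l-t}+1)-4x^l.\]
A root on the unit circle must satisfy $x^{l+t}=x^{l-t}=x^l=1$, so it is $1$. The determinant has at most five terms, so it is not $(x-1)^m$. Hence it has a root off the unit circle.

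Now let $g=1$. We may assume that $bq\equiv1\pmod m$ with $0<b<m/2$, which excludes $q=m-1$. If $q\le m-3$, let $G$ have a single block $K_3$, and move it to the coordinates $1,2,3$ by conjugating with a power of $Z$. The returns are $1\to2\to3\to1$, with times $b,\,b,\,m-2b$, and \eqref{return} gives $x^m-1-2(x^{m-b}-x^b)=0$. If $q=m-2$, then $m$ is odd, and $m\ge7$ by hypothesis. Take $G=S_1^{-1}S_3^{-1}$. Then $Z^qG=S_3^{-1}Z^qS_3^{-1}$ is conjugate to $Z^qS_1^{-2}$. The returns are $1\to2\to1$, with times $b,\,m-b$, and \eqref{return} gives $x^m-1+2(x^{m-b}-x^b)=0$. Lemma~\ref{quadri} applies in both cases.
\end{proof}

The \emph{fan} of a punctured $k$-gon has diagonals $(0,2),\dots,(0,k)$ and $(0,\infty)$. Here we put $m=k-1$. Let $h_1,\dots,h_k$ be the heights of the first $k$ corners at $0$. The numbers $h_k-h_j$, $1\le j\le m$, are linear coordinates on $E_\Gamma$. Normalise $d$ so that $d(i,\infty)=0$ for all $i$ and the numbers $y_i=d(i-1,i)$ have maximum $0$. Applying \eqref{fan} at $\infty$, we see that our coordinates are the first $m$ entries of $\Phi(y_1,\dots,y_k)$. Rotation shifts $y$ cyclically.

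Let $1\le r\le m$. On the set where $y_k$ is the largest entry and $y_{r+1}<\dots<y_k$, the coordinates of $\Rot_rd$ are $(y_{r+1},\dots,y_m,-y_1,\dots,-y_r)$. Put $\tilde Z(y_1,\dots,y_m)=(y_2,\dots,y_m,-y_1)$, so that $\tilde Z^m=-I$. Then
\begin{equation}\label{ppieces}
\tilde Z^rG^{-1}
\end{equation}
is a piece of $\Rot_r$ whenever $G$ is the piece of $\Phi$ at $(y_1,\dots,y_m)$ for a generic point of this set. We can obtain $G=K_\ell\oplus I$ for any $\ell\le m$, by taking $y_2<\dots<y_\ell<y_1<y_{\ell+1}<\dots<y_k$. If $r=m$, we can obtain every piece of $\Phi$.

\begin{lem}\label{wildp}
If $2\le r\le k-2$, then $\Rot_r$ has a piece with a real eigenvalue less than $-2$ on the fan of a punctured $k$-gon.
\end{lem}

\begin{proof}
The range of $r$ is symmetric, so it is enough to treat $\Rot_{-r}$. Put $q=m-r\ge1$, $\ell=q+2\le m$ and $G=K_\ell\oplus I$. The inverse of \eqref{ppieces} is conjugate to $-\tilde Z^qG$. We find an eigenvalue $1/z>2$ of $\tilde Z^qG$.

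Extend vectors by $h_{i+m}=-h_i$, so that the eigenvalue equation is $h_i=z(Gh)_{i+q}$. For $i=1,2$ it reads
\[h_1=z(2h_1-h_\ell),\qquad h_2=zh_1.\]
For $3\le i\le\ell$, the progression $i+q,i+2q,\dots$ first returns to the block, modulo $m$, at a point $i+t_iq=m+i^*$, because $q<\ell$. The first return map is a permutation with $1^*=\ell-1$ and $2^*=\ell$. So $i^*\le\ell-2$, and
\[h_i=z^{t_i}(h_{i^*+1}-2h_1).\]
The permutation $i\mapsto i^*+1\pmod\ell$ has a cycle $1\to\ell\to\dots\to2\to1$. Set $h_1=1$ and substitute along this cycle. We get
\[
1=2z+2z^{j_1}+\dots+2z^{j_c}-z^{j_c+1},\qquad 1<j_1<\dots<j_c,
\]
where $c\ge1$ because $\ell\ge3$. The right side is $0$ at $z=0$ and exceeds $1$ at $z=\frac12$, so there is a solution $0<z<\frac12$. The equations on the other cycles can then be solved, since no positive power of $z$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
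Let $s$ be wild. By Lemma~\ref{realise} we may put a fan, based at any vertex we like, on each polygon of its orbit. In this way any product of pieces of $\Rot_{r_1},\dots,\Rot_{r_p}$ on the fan, with $r_1+\dots+r_p\equiv r\pmod k$, becomes a return matrix of a conjugate of $\beta$. Call $(p,r)$ \emph{bad} if one such product is bad. Return matrices are invertible, so by Theorem~\ref{factor} it is enough to show that $(p,r)$ is bad.

For $p=1$ this is Lemmas~\ref{wildu} and~\ref{wildp}. The latter also gives the eigenvalue less than $-2$. By \eqref{pieces} and \eqref{ppieces}, $-I$ is a piece of $\Rot_{\pm1}$. Hence
\begin{equation}\label{up}
(p,r)\text{ bad}\quad\Longrightarrow\quad(p+1,r)\text{ and }(p+1,r\pm1)\text{ bad}.
\end{equation}

Next, $(2,0)$ is bad for every polygon outside (T1). If $m\ge3$, then $-S_1$ and $-S_2$ are pieces of $\Rot_1$, by \eqref{pieces} with $q=0$ or by inverting \eqref{ppieces} with $r=m$. This gives the bad product $S_1^{-1}S_2$. For the punctured triangle, \eqref{ppieces} with $r=1,2$ gives $(\tilde ZS_1^{-1})(-S_1^{-1})$, which has trace $4$.

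With \eqref{up}, this covers all $p\ge2$ for unpunctured $k\ge7$ and punctured $k\ge4$. It also covers all wild cases for the pentagon and the punctured triangle. For the hexagon it remains to treat $(2,\pm2)$ and $(2,3)$. The product $(-Z^2S_1^{-1})(-S_2)$ has $r=3+1\equiv-2$ and characteristic polynomial $(x-1)^2(x^2+3x+1)$ on $\R^4$. The product $(-ZS_3)(-S_1S_3)$ has $r=2+1$ and characteristic polynomial $(x^2-1)(x^2-3x+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $n\le6$, and suppose that $s$ is not tame. Then $\dim E_{\Delta_s}\ge2$, so $s$ is fixed by \eqref{dim}. If $s$ were unpunctured, \eqref{dim} would make it a fixed $5$-prong, which is tame. A fixed punctured $3$-prong is also tame. So $s$ is a punctured $4$-prong with $|r|=2$, and $n=6$. For $n\le5$ the result now follows from Theorem~\ref{main}(i).

Example~\ref{ex} settles $n=6$. By the previous paragraph, it also shows that $\gamma^2$ rotates a fixed $4$-pronged puncture by two steps. So does every odd power of $\gamma^2$, and the pseudo-Anosov representatives of these powers have arbitrarily many fixed points. Puncturing $n-6$ regular fixed points gives a pseudo-Anosov $n$-braid with a wild singularity, and Theorem~\ref{main}(ii) applies.

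(ii) There are pseudo-Anosov braids with dilatation less than $1+\varepsilon$ \cite{HK}. The pseudo-Anosov map of the sphere given by such a braid fixes the boundary puncture, which has $k$ prongs, say. It has a second fixed point, since its Lefschetz number is $2$ and each fixed point has index at most $1$. The cyclic fourfold cover branched over these two points is again a sphere. The four lifts of the map are pseudo-Anosov with the same dilatation, and they rotate the $4k$ prongs over the boundary puncture by four different amounts. One of these amounts is not $0$ or $\pm1$. That lift is represented by a braid with a wild fixed puncture, and Theorem~\ref{main}(ii) applies.
\end{proof}

\begin{quest}
Does Theorem~\ref{main}(i) remain true if the two borderline types are allowed? By Theorem~\ref{factor}, this would follow from a finite computation over pairs of triangulations of the hexagon and of the punctured triangle, which we have not carried out.
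\end{quest}

\section{Consequences for known algorithms}

The introduction of \cite{Y} states that the dilatation is the spectral radius of a Dynnikov matrix. Theorem~\ref{sharp}(ii) shows that this needs a hypothesis. The fixed-prong theorems of \cite{Y} are not affected. Nor is the method of \cite{HY}, which checks that the eigenvector lies in the region where the matrix is valid, or the algorithm of \cite{MSTY}, which first restricts to an invariant cone.

The equality does hold whenever all singularities are tame, and in particular on at most five strands. It also holds whenever $\lambda$ exceeds a constant depending only on $n$. Indeed, for fixed $n$ there are only finitely many polygons, triangulations and return matrices. So by Theorem~\ref{factor}, the quotient $\det(xI-D)/\chi_\beta(x)$ belongs to a finite list of polynomials, however long the braid is.

\begin{thebibliography}{99}\small
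\bibitem{BH} M. Bestvina and M. Handel, Train-tracks for surface homeomorphisms, \emph{Topology} 34 (1995), 109--140.
\bibitem{BBK} J. Birman, P. Brinkmann and K. Kawamuro, Polynomial invariants of pseudo-Anosov maps, \emph{J. Topol. Anal.} 4 (2012), 13--47.
\bibitem{D} I. Dynnikov, On a Yang--Baxter map and the Dehornoy ordering, \emph{Russian Math. Surveys} 57 (2002), 592--594.
\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem{FG} V. Fock and A. Goncharov, Dual Teichm\"uller and lamination spaces, in \emph{Handbook of Teichm\"uller theory, Vol.~I}, Eur. Math. Soc., 2007.
\bibitem{GS} A. Goncharov and L. Shen, Donaldson--Thomas transformations of moduli spaces of $G$-local systems, arXiv:1602.06479.
\bibitem{HY} T. Hall and S. \"O. Yurtta\c s, On the topological entropy of families of braids, \emph{Topology Appl.} 156 (2009), 1554--1564.
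\bibitem{Ha} A. Hatcher, On triangulations of surfaces, \emph{Topology Appl.} 40 (1991), 189--194.
\bibitem{HK} E. Hironaka and E. Kin, A family of pseudo-Anosov braids with small dilatation, \emph{Algebr. Geom. Topol.} 6 (2006), 699--738.
\bibitem{IK} T. Ishibashi and S. Kano, A characterization of pseudo-Anosov mapping classes via tropical cluster transformations, arXiv:2010.05214.
\bibitem{K} S. Kano, Train track combinatorics and cluster algebras, arXiv:2303.03190.
\bibitem{MSTY} D. Margalit, B. Strenner, S. J. Taylor and S. \"O. Yurtta\c s, Quadratic-time computations for pseudo-Anosov mapping classes, arXiv:2408.07596.
\bibitem{PP} A. Papadopoulos and R. C. Penner, The Weil--Petersson symplectic structure at Thurston's boundary, \emph{Trans. Amer. Math. Soc.} 335 (1993), 891--904.
\bibitem{PH} R. C. Penner and J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton, 1992.
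\bibitem{SL} A. de Saint Germain and J.-H. Lu, Fixed points of DT transformations, cluster exponents and degrees of Weyl groups, arXiv:2503.11391.
\bibitem{Th} W. P. Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.
\bibitem{Y} S. \"O. Yurtta\c s, Dynnikov and train track transition matrices of pseudo-Anosov braids, arXiv:1402.4378.
\end{thebibliography}

\end{document}
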